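# Carleson measure estimates and the weak-A∞ property of elliptic measure without Harnack chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig, Kirchheim, Pipher and Toro proved that, on a Lipschitz domain, Carleson measure estimates for bounded solutions force elliptic measure to be $A_\infty$. We determine exactly how much connectivity this requires when the boundary is uniformly rectifiable. For every real elliptic operator with bounded measurable coefficients, elliptic measure is weak-$A_\infty$ if and only if the Carleson estimates and the weak local John condition both hold. The proof covers a larger class of sets, which includes all 1-sided chord-arc domains. On those domains we also prove a sharp two-sided form of the original single-cube estimate.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^{n+1}$, $n\ge2$, be open, not necessarily connected, with $n$-Ahlfors regular boundary. We assume that $\Omega$ is bounded or that $\partial\Omega$ is unbounded. Put $\sigma=\mathcal H^n|_{\partial\Omega}$ and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. Such a set is a *1-sided chord-arc domain* if it satisfies the interior corkscrew and Harnack chain conditions.

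Let $L=-\operatorname{div}A\nabla$, where $A$ is real, bounded, measurable and uniformly elliptic, but not necessarily symmetric. Let $\omega^X$ be its elliptic measure. For Borel $H\subset\partial\Omega$ put $u_H(X)=\omega^X(H)$, and define
$$\|u\|_{\mathcal C}^2=\sup_{x\in\partial\Omega,\ r>0}r^{-n}\int_{B(x,r)\cap\Omega}|\nabla u|^2\delta ,\qquad \mathfrak c=\sup_H\|u_H\|_{\mathcal C}^2 .$$

We say that $\omega$ is *weak-$A_\infty$* if there are $C,s>0$ such that
$$\omega^X(S)\le C(\sigma(S)/r^n)^s\,\omega^X(2B)$$
whenever $B=B(x,r)$, $x\in\partial\Omega$, $2r<\operatorname{diam}\partial\Omega$, $S\subset B\cap\partial\Omega$ is Borel and $X\in\Omega\setminus 8B$. This is the condition that governs solvability of the $L^p$ Dirichlet problem for some finite $p$; see [HL]. The Dirichlet problem is *BMO-solvable* if the solution $u$ with data $f\in C_c(\partial\Omega)$ always satisfies $\|u\|_{\mathcal C}\lesssim\|f\|_{BMO}$.

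A path from $X\in\Omega$ to a point of $\overline\Omega$ is a *$K$-carrot* if, at each of its points $Z$, the remaining length is at most $K\delta(Z)$. Let $F_K(X)$ be the set of points of $\partial\Omega$ reached from $X$ by $K$-carrots. It lies in $\overline B(X,K\delta(X))$ and is compact by Arzelà–Ascoli. The *weak local John condition* (WLJ) of [AHMMT] requires $K\ge2$ and $\theta>0$ with
$$\sigma(F_K(X))\ge\theta\,\delta(X)^n\qquad\text{for all }X\in\Omega .$$

### Previous results

* Kenig, Kirchheim, Pipher and Toro [KKPT] proved that $\mathfrak c<\infty$ implies $\omega\in A_\infty$ on Lipschitz domains. Cavero, Hofmann, Martell and Toro [CHMT] proved the equivalence on 1-sided chord-arc domains. The extensions [CDMT, FP] relax Ahlfors regularity but keep Harnack chains.
* Some connectivity is needed. Bounded harmonic functions satisfy Carleson estimates whenever $\partial\Omega$ is uniformly rectifiable (UR) [HMM], but harmonic measure need not then be absolutely continuous [BJ].
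* For general $L$ without connectivity, Hofmann and Le [HL] deduced weak-$A_\infty$ from the stronger hypothesis of BMO-solvability. They asked whether the converse holds for general $L$. Cao, Hidalgo-Palencia and Martell [CHM] showed, assuming corkscrews, that *partial* Carleson estimates are equivalent to a corona decomposition for $\omega$. This is strictly weaker than weak-$A_\infty$.
* For the Laplacian on corkscrew domains, Azzam, Hofmann, Martell, Mourgoglou and Tolsa [AHMMT] proved that weak-$A_\infty$ is equivalent to UR together with WLJ. The necessity of UR is from [HLMN]. Their proof of the necessity of WLJ uses the Alt–Caffarelli–Friedman monotonicity formula. Capdevila Jové [Cap] recently showed that on UR sets WLJ follows from a formally weaker condition.

### New results

**Definition.** A *Carleson cover* of $\Omega$ is a countable family $\mathcal D$ of 1-sided chord-arc domains $D\subset\Omega$, with uniform constants, such that for some $c_0\in(0,1]$ and $C$:

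1. for every $X\in\Omega$, some $D\in\mathcal D$ contains $B(X,c_0\delta(X))$;
2. $\sum_{D\in\mathcal D}\mathcal H^n(\partial D\cap B(x,r))\le Cr^n$ for all $x\in\partial\Omega$ and $r>0$.

A 1-sided chord-arc domain covers itself. Every $\Omega$ with UR boundary has a Carleson cover (Lemma 7).

**Theorem 1.** *Suppose that $\partial\Omega$ is uniformly rectifiable or, more generally, that $\Omega$ has a Carleson cover. For every $L$ the following are equivalent, with quantitative control of the constants.*

* (a) *$\omega$ is weak-$A_\infty$.*
* (b) *WLJ holds, and $\|u\|_{\mathcal C}\lesssim\|u\|_\infty$ for all bounded solutions $u$.*
* (c) *WLJ holds, and $\mathfrak c<\infty$.*
* (d) *The Dirichlet problem is BMO-solvable.*

The implication (c)⇒(a) extends the theorems of [KKPT] and [CHMT]. In their settings $\omega$ is doubling, so weak-$A_\infty$ is the same as $A_\infty$. The implication (d)⇒(a) is [HL, Theorem 1.4], and (b)⇒(c) is trivial.

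To my knowledge, (c)⇒(a), both parts of (a)⇒(b), and (a)⇒(d) are new for general operators without Harnack chains. The last answers the question of Hofmann and Le for these sets. No corkscrew condition on $\Omega$ is assumed, and no monotonicity formula is used.

**Corollary 2.**

1. *Let $\partial\Omega$ be UR. The implication "$\mathfrak c<\infty\Rightarrow$ weak-$A_\infty$" holds for all $L$ if and only if $\Omega$ satisfies WLJ.*
2. *Let $\partial\Omega$ be UR. If the elliptic measure of some $L$ is weak-$A_\infty$, then so is harmonic measure.*
3. *Suppose $\Omega$ has interior corkscrews and harmonic measure is weak-$A_\infty$. Then for every $L$, $\omega$ is weak-$A_\infty$ if and only if $\mathfrak c<\infty$.*

*Proof.* On UR sets the Laplacian has $\mathfrak c<\infty$ by [HMM], so Theorem 1 gives 1 and 2. In 3, $\partial\Omega$ is UR by [HLMN]. Apply Theorem 1 first to the Laplacian and then to $L$. ∎

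Our second theorem sharpens the quantitative estimate of [KKPT]. The dyadic cubes $Q$, corkscrew points $X_Q$ and Carleson boxes $T_Q$ are defined in Section 2. Let $\hat\sigma$ and $\hat\omega$ be the restrictions of $\sigma$ and $\omega^{X_Q}$ to $Q$, normalized to have mass one. Put
$$\operatorname{Ent}(Q)=\int\log\frac{d\hat\sigma}{d\hat\omega}\,d\hat\sigma\in[0,\infty],$$
with the value $\infty$ unless $\hat\sigma\ll\hat\omega$.

**Theorem 3.** *Let $\Omega$ be a 1-sided chord-arc domain. For every $L$ and every dyadic cube $Q$,*
$$\sup_{H\subset Q}\int_{T_Q}|\nabla u_H|^2\delta\ \approx\sup_{Lu=0,\ |u|\le1}\int_{T_Q}|\nabla u|^2\delta\ \approx\ \sigma(Q)\,\big(1+\operatorname{Ent}(Q)\big).$$

From a bound on the left side, [KKPT, Theorem 3.1] obtains the weak-type estimate $\hat\sigma(E)\lesssim1/\log(1/\hat\omega(E))$. Theorem 3 gives the strong-type estimate and its converse.

We make no claim about the full equivalence for sets without a Carleson cover. Like most of the works we rely on, we do not treat the planar case $n=1$.

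### Ideas used

The stopping cubes in Section 3 descend from the good covers of [KKPT]. Randomizing over disjoint boundary sets is an idea from [GMT]. The comparisons between $\Omega$ and a subdomain are in the spirit of the sawtooth lemma of [DJK]. The Markov chain in Section 6 is a variant of Muller's walk on spheres.

## 2. Standard facts

Let $U$ be $\Omega$ or a 1-sided chord-arc subdomain. Write $\delta_U$, $\omega_U$, $G_U$ for its boundary distance, elliptic measure and Green function, and omit the subscript when $U=\Omega$. Put $G_Uf(X)=\int G_U(X,Y)f(Y)\,dY$. Besides the interior estimates of Harnack and Moser, we use the facts below; see the preliminary sections of [AHMT, CHM, CHMT, HL].

**(F1)** Suppose $0\le v\le1$ is a solution in $U\cap B(Y,R)$, $Y\in U$, that vanishes continuously on $\partial U\cap B(Y,R)$. Then $v(Y)\le C(\delta_U(Y)/R)^\alpha$. In particular,
$$\omega_U^Y(\partial U\setminus B(Y,R))\le C(\delta_U(Y)/R)^\alpha .$$
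Each $\omega_U^Y$ is a probability measure. Fix $C_1\ge2$ with $\omega^Y(B(Y,C_1\delta(Y)))\ge\frac12$ for all $Y\in\Omega$.

**(F2)** (Maximum principle.) A bounded solution $v$ in $U$ satisfies
$$\int\liminf_{Z\to z}v(Z)\,d\omega_U^Y(z)\le v(Y)\le\int\limsup_{Z\to z}v(Z)\,d\omega^Y_U(z).$$
The first inequality also holds for bounded continuous supersolutions.

**(F3)** $G_U(X,Y)\le G(X,Y)\lesssim|X-Y|^{1-n}$, and $G_U(X,Y)\gtrsim|X-Y|^{1-n}$ when $|X-Y|\le\delta_U(X)/2$. For bounded $f$ with compact support in $\Omega$, the function $Gf$ solves $L(Gf)=f$ and vanishes continuously on $\partial\Omega$. If $w\ge0$ and $Lw=f\ge0$ in $U$, then $G_Uf\le w$.

Since $L(1-u^2)=2A\nabla u\cdot\nabla u$ for a solution $u$, (F3) gives
$$\|G(|\nabla u|^2)\|_\infty\lesssim1\quad\text{if }Lu=0\text{ and }|u|\le1\text{ in }\Omega. \tag{1}$$

Now let $D$ be a 1-sided chord-arc domain. Its boundary carries David–Christ dyadic cubes $Q$, of side $\ell(Q)=2^{-k}\le\operatorname{diam}\partial D$ and measure $|Q|:=\mathcal H^n(Q)\approx\ell(Q)^n$. Cubes are labelled by generation, and $P\subset Q$ means that $P$ is $Q$ or a descendant of $Q$. There are constants $0<a<1\le C_0$ and points $x_Q,z_Q\in Q$ with
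$$\operatorname{diam}Q\le C_0\ell(Q),\qquad \partial D\cap B(x_Q,4a\ell(Q))\subset Q,\qquad|x_Q-z_Q|\ge2a\ell(Q).$$
Put $B_Q=B(x_Q,2C_0\ell(Q))$ and $b_Q=B(x_Q,a\ell(Q))$. If $P\subset Q$ then $B_P\subset B_Q$. If $P\cap Q=\emptyset$ then $b_P\cap b_Q=\emptyset$.

Choose $X_Q\in D\cap B(x_Q,\ell(Q))$ with $\delta_D(X_Q)\gtrsim\ell(Q)$, and write $\omega_Q=\omega_D^{X_Q}$. For a sufficiently large fixed $\kappa$, put
$$W_Q=\{Y\in D:\ \delta_D(Y)\ge\ell(Q)/\kappa,\ |Y-x_Q|\le\kappa\ell(Q)\},\qquad T_Q=\bigcup_{P\subset Q}W_P .$$
The sets $W_Q$ have bounded overlap.

**(F4)** For $P\subset Q\subset Q_0$ and $Y\in W_P$,
$$\omega_Q(Q)\approx1,\qquad\omega_Q(2B_P)\lesssim\omega_Q(P)\approx\frac{\omega_{Q_0}(P)}{\omega_{Q_0}(Q)},\qquad G_D(X_Q,Y)\gtrsim\frac{\omega_Q(P)}{\ell(P)^{n-1}} .$$

**(F5)** If $Y\in D$, $z\in\partial D$ and $|Y-z|\le K\delta_D(Y)$, then $Y$ is joined to $z$ by a $C(K)$-carrot of $D$.

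Finally, we use the criterion of Bennewitz and Lewis [BL], in the form of [HL, Lemma 3.2]. For $X\in\Omega$ let $\hat x$ be a nearest boundary point, and put $\Delta_X=\partial\Omega\cap B(\hat x,10\delta(X))$.

**(F6)** Suppose there are $\varepsilon,c>0$ such that $\omega^X(S)\ge c$ for all $X\in\Omega$ and all Borel $S\subset\Delta_X$ with $\sigma(S)\ge(1-\varepsilon)\sigma(\Delta_X)$. Then $\omega$ is weak-$A_\infty$.

In the other direction, weak-$A_\infty$ implies
$$\omega^X(S)\lesssim\big(\sigma(S)/\delta(X)^n\big)^s\qquad\text{for all }X\in\Omega\text{ and Borel }S\subset\partial\Omega. \tag{2}$$
To see this, cover $\partial\Omega$ by balls of radius $\delta(X)/10$ whose doubles have bounded overlap, and sum the defining inequality.

## 3. Stopping cubes in a subdomain

In this section $D\subset\Omega$ is a 1-sided chord-arc domain. We assume neither a cover nor any connectivity of $\Omega$.

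Fix $\Lambda\ge1$. A cube $Q$ of $\partial D$ is *near* if $\operatorname{dist}(Q,\partial\Omega)\le\Lambda\ell(Q)$. Ancestors of near cubes are near. Fix a near cube $Q_0$, and for $Q\subset Q_0$ put
$$\rho(Q)=\frac{\omega_{Q_0}(Q)/\omega_{Q_0}(Q_0)}{|Q|/|Q_0|}.$$
Let $\lambda\in(0,\frac12)$ be a small constant. It will depend only on $n$, the ellipticity, and the geometric constants of $\Omega$ and $D$.

The family $\mathcal S$ of *stopping cubes* is generated from $Q_0$ as follows. The *successors* of $Q\in\mathcal S$ are the maximal near cubes $P\subset Q$ with $\rho(P)<\lambda\rho(Q)$, and they also belong to $\mathcal S$. By maximality and (F4), the successors $P$ of $Q$ satisfy
$$c\lambda\rho(Q)\le\rho(P)<\lambda\rho(Q),\qquad\sum_P\omega_Q(2B_P)\le C\lambda. \tag{3}$$

**Proposition 4.** *We have $\sum_{Q\in\mathcal S}|Q|\lesssim(1+\mathfrak c)|Q_0|$. If $D=\Omega$, then*
$$\sum_{Q\in\mathcal S}|Q|\lesssim\sup_{H\subset Q_0}\int_{T_{Q_0}}|\nabla u_H|^2\delta .$$

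The constant $\mathfrak c$ controls only solutions in all of $\Omega$, so [CHMT] cannot simply be applied in $D$. We must build solutions in $\Omega$ that detect the elliptic measure of $D$.

*Proof.* Let $\eta\in(0,a/2)$ be small. Call $Q$ *flush* if $\delta\le\eta\ell(Q)$ on $\partial D\cap2B_Q$.

*Step 1: few near cubes fail to be flush.* Let $Q\subset Q_0$ be near and not flush. Pick $z\in\partial D\cap2B_Q$ with $\delta(z)>\eta\ell(Q)$. On $\partial D\cap B(z,\eta\ell(Q)/2)$ we have $\delta\approx_{\eta,\Lambda}\ell(Q)$. These sets therefore have bounded overlap as $Q$ varies. Each lies in $3B_{Q_0}$ and has measure $\approx_\eta|Q|$. Hence
$$\sum_{Q\subset Q_0\text{ near, not flush}}|Q|\lesssim_{\eta,\Lambda}|Q_0|. \tag{4}$$

*Step 2: splitting $\mathcal S$.* A successor $Q'$ of $Q$ is *clean* if every cube $P$ with $Q'\subset P\subset Q$ is flush. The *roots* are $Q_0$ and the successors that are not clean.

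Charge each root $Q'\ne Q_0$ to a non-flush cube $P$ between it and its predecessor; this $P$ is near. The roots charged to a given $P$, other than $P$ itself, are maximal among the stopping cubes strictly below $P$. They are therefore disjoint. By (4),
$$\sum_{R\text{ root}}|R|\lesssim_{\eta,\Lambda}|Q_0|. \tag{5}$$

Let $\mathcal S_R$ consist of the root $R$ and all cubes obtained from it by repeatedly taking clean successors. These families partition $\mathcal S$. If $R$ is not flush, then $\mathcal S_R=\{R\}$. If $R$ is flush, then so is every member of $\mathcal S_R$, and we shall prove
$$\sum_{Q\in\mathcal S_R}|Q|\lesssim\sup_H\int_{T_R}|\nabla u_H|^2\delta. \tag{6}$$

*Step 3: disjoint boundary data.* Let $\mathcal F$ be the finite set of cubes in $\mathcal S_R$ whose side exceeds a given positive number. For $Q\in\mathcal F$, let $Q_j$ be its successors in $\mathcal F$, and set
$$O_Q=\partial\Omega\cap\bigcup_jB_{Q_j},\qquad H_Q=(\partial\Omega\cap b_Q)\setminus O_Q .$$
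The sets $H_Q$ are pairwise disjoint. Indeed, disjoint cubes have disjoint balls $b_Q$. If instead $Q'\in\mathcal F$ lies strictly below $Q$, then $b_{Q'}\subset B_{Q_j}$ for some $j$.

Write $\ell=\ell(Q)$. Choose $Y,Y'\in D$ within distance $\eta\ell$ of $x_Q$ and $z_Q$ respectively, with $\delta_D(Y),\delta_D(Y')\gtrsim\eta\ell$. Since $Q$ is flush, $\delta(Y),\delta(Y')\le2\eta\ell$. By (F1) in $\Omega$ and in $D$,
$$\omega^Y(\partial\Omega\setminus b_Q)+\omega^{Y'}(b_Q)+\omega_D^Y(\partial D\setminus Q)\le C\eta^\alpha. \tag{7}$$

We next bound $\omega^Y(O_Q)$. Let $z\in Q\setminus\bigcup_j2B_{Q_j}$ and fix $j$. Let $P$ be the smallest cube with $Q_j\subset P\subset Q$ and $z\in2B_P$. Then $P\ne Q_j$, and the child $P'$ of $P$ containing $Q_j$ satisfies $z\notin2B_{P'}$. Since $P$ is flush,
$$\operatorname{dist}(z,B_{Q_j})\ge\operatorname{dist}(z,B_{P'})\ge\ell(P)\ge\delta(z)/\eta .$$
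There are finitely many $j$, so $\operatorname{dist}(z,O_Q)$ is positive and at least $\delta(z)/\eta$. By (F1) in $\Omega$, $\limsup_{Z\to z}u_{O_Q}(Z)\le C\eta^\alpha$.

Apply (F2) in $D$, and then (7), Harnack's inequality in $D$ and (3). This gives
$$\omega^Y(O_Q)\le C\eta^\alpha+\omega_D^Y(\partial D\setminus Q)+\sum_j\omega_D^Y(2B_{Q_j})\le C\eta^\alpha+C_\eta\lambda .$$
Fix first $\eta$ and then $\lambda$ small enough that $u_{H_Q}(Y)\ge\frac34$ and $u_{H_Q}(Y')\le\frac14$.

The points $Y$ and $Y'$ are joined in $D$ by a Harnack chain of boundedly many balls of radius $\approx\ell$. For large $\kappa$ the doubles of these balls lie in $W_Q$. Moser's estimate and Poincaré's inequality along the chain give $1\lesssim\ell^{1-n}\int_{W_Q}|\nabla u_{H_Q}|^2$. Since $\delta\ge\delta_D$, we conclude that
$$|Q|\lesssim\int_{W_Q}|\nabla u_{H_Q}|^2\delta. \tag{8}$$

*Step 4: randomization.* Form $H$ by including each $H_Q$, $Q\in\mathcal F$, independently with probability $\frac12$. By disjointness, $u_H$ is the corresponding sum of the $u_{H_Q}$. Hence, pointwise,
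$$\mathbb E|\nabla u_H|^2\ge\tfrac14\sum_{Q\in\mathcal F}|\nabla u_{H_Q}|^2 .$$
Integrate against $\delta$ over $T_R$, use (8), and let $\mathcal F$ increase to $\mathcal S_R$. This proves (6).

The box $T_R$ lies in a ball of radius $C\ell(R)$ centred on $\partial\Omega$, so the right side of (6) is $\lesssim\mathfrak c|R|$. With (5), this proves the first assertion. If $D=\Omega$, every cube is flush, $Q_0$ is the only root, and $H_Q\subset Q$. The second assertion follows. ∎

By (3), a near cube $Q\subset Q_0$ contained in exactly $k$ stopping cubes has $\rho(Q)\ge(c\lambda)^k$. Proposition 4 and Chebyshev's inequality therefore give
$$\Big|\bigcup\{Q\subset Q_0\text{ near}:\ \rho(Q)<t\}\Big|\lesssim\frac{1+\mathfrak c}{\log(1/t)}\,|Q_0|,\qquad0<t<1. \tag{9}$$

**Proposition 5.** *If $\omega$ is weak-$A_\infty$, then $\sum_{Q\in\mathcal S}|Q|\lesssim|Q_0|$.*

*Proof.* For $Q\in\mathcal S$, let $E$ be $Q$ with its successors removed. These sets are disjoint for different $Q$, so it suffices to show that $|E|\gtrsim|Q|$. By (3) and (F4), $\omega_Q(E)\gtrsim1$ when $\lambda$ is small. Put
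$$S=(E\cap\partial\Omega)\cup\bigcup_{z\in E\cap\Omega}\big(\partial\Omega\cap B(z,C_1\delta(z))\big).$$
If $O\supset S$ is relatively open in $\partial\Omega$, then $\liminf u_O\ge\frac12$ at every point of $E$. By (F2) in $D$ and outer regularity, $\omega^{X_Q}(S)\gtrsim1$. Since $\delta(X_Q)\gtrsim\ell(Q)$, (2) gives $\sigma(S)\gtrsim|Q|$.

It remains to show that $\sigma(S)\lesssim|E|$. Let $z\in E\cap\Omega$; then $\delta(z)\le(\Lambda+C_0)\ell(Q)$. Let $P\ni z$ be the largest cube with $(\Lambda+C_0)\ell(P)<\delta(z)$. Then $P\subset Q$ and $P$ is not near, so $P$ contains no successor of $Q$. It is not contained in a successor either, because $z\in E$. Thus $P\subset E$, and
$$\delta(z)^n\lesssim|E\cap B(z,\delta(z))| .$$
Vitali's covering lemma, applied to the balls $B(z,C_1\delta(z))$, now gives $\sigma(S)\lesssim|E|$. ∎

**Lemma 6.** *For measurable $f\ge0$ on $\Omega$,*
$$\sum_{P\subset Q_0\text{ near}}\int_{W_P}f\,\delta\ \lesssim\ \|Gf\|_\infty\sum_{Q\in\mathcal S}|Q| .$$

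*Proof.* Let $Q$ be the smallest stopping cube containing the near cube $P$. Then $\rho(P)\ge\lambda\rho(Q)$. For $Y\in W_P$, (F3) and (F4) give
$$G(X_Q,Y)\gtrsim\frac{\omega_Q(P)}{\ell(P)^{n-1}}\gtrsim\frac{\ell(P)}{|Q|}\gtrsim\frac{\delta(Y)}{|Q|}.$$
By bounded overlap, the cubes $P$ attached to $Q$ contribute at most $C|Q|\,Gf(X_Q)$. ∎

**Proof of Theorem 3.** Take $D=\Omega$, so that all cubes are near, and call the given cube $Q_0$. By Proposition 4, Lemma 6 and (1), both suprema are comparable to
$$\sum_{Q\in\mathcal S}|Q|=|Q_0|\int\nu\,d\hat\sigma,\qquad\text{where }\nu=\sum_{Q\in\mathcal S}1_Q .$$
Let $\Phi(x)=\sup_{x\in Q\subset Q_0}\hat\sigma(Q)/\hat\omega(Q)$. By (3), $\lambda^{1-\nu}\le\Phi\le(c\lambda)^{-\nu}$. Hence $\nu\approx1+\log\Phi$.

If $\hat\sigma\not\ll\hat\omega$, martingale convergence shows that $\Phi=\infty$ on a set of positive $\hat\sigma$-measure. All three quantities are then infinite.

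Otherwise let $g=d\hat\sigma/d\hat\omega$, so that $g\le\Phi$ almost everywhere. Decomposing $\{\Phi>t\}$ into maximal cubes gives $t\,\hat\omega\{\Phi>t\}\le\hat\sigma\{\Phi>t\}$. Therefore
$$\hat\sigma\{\Phi>t\}\le\hat\sigma\{g>t/2\}+\tfrac t2\,\hat\omega\{\Phi>t\}\le\hat\sigma\{g>t/2\}+\tfrac12\hat\sigma\{\Phi>t\}.$$
It follows that $1+\int\log\Phi\,d\hat\sigma\approx1+\int\log^+g\,d\hat\sigma$. Finally, $\int\log^-g\,d\hat\sigma=\int g\log^-g\,d\hat\omega\le1/e$, so this quantity is comparable to $1+\operatorname{Ent}(Q_0)$. ∎

## 4. Carleson covers

**Lemma 7.** *If $\partial\Omega$ is UR, then $\Omega$ has a Carleson cover.*

*Proof.* We use the following result from [HMM, Lemma 2.2 and Section 3].

* The dyadic cubes of $\partial\Omega$ split into bad cubes and disjoint regimes. Each regime has a top cube and contains every cube between any of its members and the top.
* The bad cubes and the tops satisfy a Carleson packing condition.
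* Each cube $Q$ is assigned a family $\mathcal W_Q$ of Whitney cubes $I$ of $\mathbb R^{n+1}\setminus\partial\Omega$, with $\operatorname{dist}(I,Q)\lesssim\ell(Q)\approx\ell(I)$. Every Whitney cube in $\Omega$ is assigned at least once.
* For a small fixed $\tau>0$ and each regime $\mathbf S$, the interior of $\bigcup_{Q\in\mathbf S}\bigcup_{I\in\mathcal W_Q}(1+\tau)I$ is the union of two chord-arc domains with uniform constants.

Take these domains, together with the interiors of the cubes $(1+\tau)I$ for $I$ assigned to bad cubes. Each is connected and misses $\partial\Omega$, so it lies in $\Omega$ or is disjoint from $\Omega$. Keep those that lie in $\Omega$. Property 1 holds because of the dilation by $1+\tau$.

For property 2, consider the domains whose boundaries meet $B(x,r)$. Those coming from a top or bad cube of side at most $r$ contribute $\lesssim r^n$ in total, by packing. Every other one comes from a bad cube, or from a regime containing a cube, of side $\approx r$ within distance $Cr$ of $x$. There are boundedly many of these, and each contributes $\lesssim r^n$. ∎

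From now on, fix a Carleson cover $\mathcal D$. Partition $\Omega$ into half-open dyadic Whitney cubes $I$, with centres $p_I$, such that $\ell(I)\approx\delta(p_I)$ and $\operatorname{diam}I\le c_0\delta(p_I)/10$. Choose $D_I\in\mathcal D$ containing $B(p_I,c_0\delta(p_I))$. Then
$$9\operatorname{diam}I\le\delta_{D_I}(Z)\le\delta(Z)\lesssim\ell(I)\qquad(Z\in I). \tag{10}$$

Call a Whitney cube $J$ a *door* if it meets $\partial D_I$ for some $I$. If $z\in J\cap\partial D_I$, then $\delta(z)\le\delta(p_I)+\operatorname{diam}D_I\lesssim\operatorname{diam}\partial D_I$. Hence $\mathcal H^n(\partial D_I\cap B(z,\ell(J)))\gtrsim\ell(J)^n$. Choosing one such ball for each door gives a family with bounded overlap. Property 2 then yields
$$\sum_{J\text{ door},\ J\cap B(x,r)\ne\emptyset}\ell(J)^n\lesssim r^n\qquad(x\in\partial\Omega,\ r>0). \tag{11}$$

## 5. Proof that (c) implies (a)

Fix $X\in\Omega$ and rescale so that $\delta(X)=1$. We shall find a Borel set $F'\subset F_K(X)$ such that
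$$\sigma(F')\ge\theta/2,\qquad\omega^X(S)\ge e^{-C(1+\mathfrak c)}\sigma(S)\quad\text{for all Borel }S\subset F'. \tag{12}$$
Let $\mathcal J$ consist of the Whitney cube containing $X$ and the doors meeting $\overline B(X,K)$. By (11), $\sum_{I\in\mathcal J}\ell(I)^n\lesssim1$.

*Step 1: most carrots use few subdomains.* For $y\in F_K(X)$ choose a $K$-carrot from $X$ to $y$. Put $Z_0=X$. If $Z_k$ lies in the Whitney cube $I_k$, let $Z_{k+1}$ be the first later point of the path on $\partial D_{I_k}$. Stop when $y$ is reached. Every $I_k$ belongs to $\mathcal J$.

After the path visits a cube $I$, its remaining length is $\lesssim\ell(I)$. By (10), each step starting in $I$ has length $\gtrsim\ell(I)$. So $I$ occurs boundedly often among the $I_k$, and only if $y\in B(p_I,C\ell(I))$. The number of steps is therefore at most
$$C\sum_{I\in\mathcal J}1_{B(p_I,C\ell(I))}(y).$$
This function has $\sigma$-integral $\lesssim1$. Hence there are a constant $M$ and a Borel set $E_1$ with $\sigma(E_1)\le\theta/4$ such that, for $y\notin E_1$, we have $Z_m=y$ for some $m\le M$.

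*Step 2: removing cubes of low density.* Let $\Lambda$ be large, depending on $K$ and the cover. For $I\in\mathcal J$, consider the near cubes $Q_0$ of $\partial D_I$ with $\ell(Q_0)=\ell(I)$ and $\operatorname{dist}(Q_0,I)\le\Lambda\ell(I)$. There are boundedly many, and each has its own function $\rho$.

Let $E_2$ be the union of the sets $\{y\in\partial\Omega:\operatorname{dist}(y,Q)\le\Lambda\ell(Q)\}$, taken over all such $I$ and $Q_0$ and all near $Q\subset Q_0$ with $\rho(Q)<t$. Only the maximal such $Q$ matter, so (9) gives
$$\sigma(E_2)\lesssim\frac{1+\mathfrak c}{\log(1/t)}\sum_{I\in\mathcal J}\ell(I)^n .$$
Choose $t=e^{-C(1+\mathfrak c)}$ so that $\sigma(E_2)\le\theta/4$, and put $F'=F_K(X)\setminus(E_1\cup E_2)$.

*Step 3: propagating a lower bound.* Let $y\in F'$, let $r>0$ be small, and put $u(Z)=\omega^Z(B(y,r))$. For each $k<m$ we choose a cube $Q^k$ of $\partial D_{I_k}$ containing $Z_{k+1}$.

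* If $k<m-1$, take the largest one with $\ell(Q^k)\le\min\{\ell(I_k),\ \delta(Z_{k+1})/(2C_0)\}$. Since $\delta(Z_{k+1})\le|Z_{k+1}-y|\le K\delta(Z_k)$, we have $\ell(Q^k)\approx\delta(Z_{k+1})$. By Harnack's inequality, $u\gtrsim u(Z_{k+1})$ on $Q^k$.
* If $k=m-1$, take $\ell(Q^k)$ comparable to a small fixed multiple of $r$. By (F1), $\liminf u\ge\frac12$ at each point of $Q^k$. For small $r$ we also have $\ell(Q^k)\le\ell(I_k)$.

In both cases the carrot condition gives $\operatorname{dist}(y,Q^k)\le\Lambda\ell(Q^k)$, provided $\Lambda$ was chosen large. So $Q^k$ is near, and its ancestor of side $\ell(I_k)$ is one of the cubes $Q_0$ of Step 2. Since $y\notin E_2$, we have $\rho(Q^k)\ge t$. Harnack's inequality in $D_{I_k}$ and (F4) now give
$$\omega_{D_{I_k}}^{Z_k}(Q^k)\gtrsim t\,\big(\ell(Q^k)/\delta(Z_k)\big)^n .$$
By (F2),
$$u(Z_k)\ge ct\Big(\frac{\delta(Z_{k+1})}{\delta(Z_k)}\Big)^nu(Z_{k+1})\quad(k<m-1),\qquad u(Z_{m-1})\ge ct\Big(\frac r{\delta(Z_{m-1})}\Big)^n .$$
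Multiplying these inequalities, we obtain $\omega^X(B(y,r))\ge(ct)^Mr^n$ for every $y\in F'$ and all small $r$. Differentiation of Radon measures [Mat, Lemma 2.13] gives (12).

*Step 4: conclusion.* Given any $X\in\Omega$, let $X'$ be the point of the segment $[X,\hat x]$ with $\delta(X')=\delta(X)/K$. The set $F'$ constructed for $X'$ lies in $\Delta_X$ and has measure $\gtrsim\delta(X)^n$. If $\varepsilon$ is small, every $S$ as in (F6) contains at least half of $F'$ in measure. By Harnack's inequality and (12),
$$\omega^X(S)\approx\omega^{X'}(S)\gtrsim e^{-C(1+\mathfrak c)} .$$
Thus (F6) gives (a). ∎

## 6. Proof that (a) implies WLJ

Fix $X$ and rescale so that $\delta(X)=1$. Define a Markov chain in $\overline\Omega$ with $Z_0=X$ as follows. If $Z_k$ lies in the Whitney cube $I$, then $Z_{k+1}$ has law $\omega_{D_I}^{Z_k}$. If $Z_k\in\partial\Omega$, then $Z_{k+1}=Z_k$. Let $T$ be the first time the chain is in $\partial\Omega$. For $1\le k<T$, the point $Z_k$ lies in a door.

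By (F2), if $v\in C(\overline\Omega)$ is a bounded supersolution in $\Omega$, then $v(Z_k)$ is a supermartingale. If $v$ is a solution, it is a martingale.

*Step 1: the chain stays close.* Let $\psi(Z)=\min\{1,(2|Z-X|/N-1)_+\}$. Solve the Dirichlet problem with data $\psi$ in the Wiener regular set $\Omega\cap B(X,N)$, and extend the solution by $\psi$ to the rest of $\overline\Omega$. The resulting function $v$ is continuous, satisfies $0\le v\le1$, and equals $1$ outside $B(X,N)$. It is therefore a supersolution in $\Omega$. By the maximal inequality and (F1),
$$\mathbb P\big(Z_k\notin B(X,N)\text{ for some }k\big)\le v(X)\le CN^{-\alpha}.$$
Fix $N$ so that this is at most $\frac18$.

*Step 2: visits to one cube.* For a Whitney cube $J$, let $V_J=G(\ell(J)^{-2}1_J)$ and $\Delta_J=\partial\Omega\cap B(p_J,2C_1\delta(p_J))$. By (F3), $V_J\lesssim1$, and $V_J$ vanishes on $\partial\Omega$ and at infinity. Also $u_{\Delta_J}\ge\frac12$ on $\overline J$. The maximum principle gives $V_J\lesssim u_{\Delta_J}$ in $\Omega$.

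The function $w(Z)=V_J(Z)-\int V_J\,d\omega_{D_J}^Z$ is nonnegative in $D_J$ and satisfies $Lw=\ell(J)^{-2}1_J$. By (F3) and (10), $w\ge c$ on $J$. Consequently $V_J(Z_k)+c\sum_{j<k}1_J(Z_j)$ is a supermartingale, and
$$\mathbb E\,\#\{k:Z_k\in J\}\lesssim V_J(X)\lesssim\omega^X(\Delta_J). \tag{13}$$

*Step 3: the chain stops quickly.* Let $h=\sum_J1_{\Delta_J}$, summed over the doors meeting $B(X,N)$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\partial\Omega$. For $g\ge0$ and $1<p<\infty$, (11) and the Carleson embedding theorem give
$$\int hg\,d\sigma\lesssim\sum_J\frac{\ell(J)^n}{\sigma(\Delta_J)}\int_{\Delta_J}g\,d\sigma\lesssim\int_{B(X,CN)}\mathcal Mg\,d\sigma\lesssim\|g\|_{L^{p'}(\sigma)} .$$
Thus $\|h\|_{L^p(\sigma)}\lesssim_p1$. Take $p$ with $ps>1$. By (2),
$$\sum_J\omega^X(\Delta_J)=\int_0^\infty\omega^X\{h>t\}\,dt\lesssim1+\int_1^\infty t^{-ps}\,dt\lesssim1 .$$
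By (13), the expected number of $k$ with $Z_k\in\Omega\cap B(X,N)$ is bounded. Markov's inequality and Step 1 give an integer $M$, independent of $X$, with $\mathbb P(T\le M)\ge\frac34$.

*Step 4: building carrots.* By (F1) in $D_I$, a step from $Z_k\in I$ is longer than $K_1\delta(Z_k)$ with conditional probability at most $CK_1^{-\alpha}$. Choose $K_1$ with $CMK_1^{-\alpha}\le\frac14$. Then, with probability at least $\frac12$,
$$T\le M\qquad\text{and}\qquad|Z_{k+1}-Z_k|\le K_1\delta(Z_k)\quad\text{for all }k<T .$$
On this event, (10) and (F5) join each $Z_k$ to $Z_{k+1}$ by a $K_2$-carrot, with $K_2$ uniform.

Since $\delta$ is 1-Lipschitz, a $K'$-carrot followed by a $K''$-carrot is a carrot with constant $(1+K')(1+K'')-1$. So on the same event $Z_M\in F_K(X)$, where $K=(1+K_2)^M$.

Let $\varphi\in C_c(\partial\Omega)$ satisfy $\varphi\ge1_{F_K(X)}$, and let $u$ be the solution with data $\varphi$. Then $u(X)=\mathbb E\,u(Z_M)\ge\frac12$. Since $F_K(X)$ is compact, it follows that $\omega^X(F_K(X))\ge\frac12$. By (2), $\sigma(F_K(X))\gtrsim1$, which is WLJ. ∎

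## 7. End of the proof of Theorem 1

Assume (a). We first show that, for all measurable $f\ge0$,
$$\int_{B(x,r)\cap\Omega}f\,\delta\lesssim r^n\|Gf\|_\infty\qquad(x\in\partial\Omega,\ r>0). \tag{14}$$

For $D\in\mathcal D$, let $U_D$ be the union of the Whitney cubes $I$ that meet $B(x,r)$ and have $D_I=D$. Let $\ell_0$ be the largest power of $2$ not exceeding $\min\{r,\operatorname{diam}\partial D\}$. For $Y\in U_D$, (10) gives $\delta_D(Y)\approx\delta(Y)\lesssim\ell_0$.

Take a cube $P$ of $\partial D$ that contains a point of $\partial D$ nearest to $Y$, with $\ell(P)\le\ell_0$ and $\ell(P)\approx\delta(Y)$. For large fixed $\Lambda$ and $\kappa$, the cube $P$ is near and $Y\in W_P$. Its ancestor $Q_0$ of side $\ell_0$ lies in $B(x,Cr)$. Applying Lemma 6 and Proposition 5 to each such $Q_0$ gives
$$\int_{U_D}f\,\delta\lesssim\|Gf\|_\infty\,\mathcal H^n(\partial D\cap B(x,Cr)).$$
Summing over $D$ and using property 2 of the cover proves (14).

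**(a)⇒(b).** Apply (14) to $f=|\nabla u|^2$ and use (1). WLJ was proved in Section 6.

**(a)⇒(d).** Let $u$ have data $\varphi\in C_c(\partial\Omega)$ with $\|\varphi\|_{BMO}\le1$. By (14), it suffices to bound $G(|\nabla u|^2)(X)$ uniformly in $X$. Rescale so that $\delta(X)=1$, and let $b$ be the mean of $\varphi$ on $\Delta_X$. For $R\ge2$, the John–Nirenberg inequality gives
$$\sigma\{y\in B(X,R):|\varphi(y)-b|>t\}\lesssim R^Ce^{-ct}.$$
By (F1) and (2),
$$\omega^X\{|\varphi-b|>t\}\lesssim R^{-\alpha}+(R^Ce^{-ct})^s .$$
Taking $R=2e^{c't}$ with $c'$ small shows that $\int|\varphi-b|^2d\omega^X\lesssim1$.

The function $w(Z)=\int|\varphi-b|^2d\omega^Z-(u(Z)-b)^2$ is nonnegative and satisfies $Lw=2A\nabla u\cdot\nabla u$. By (F3), $G(|\nabla u|^2)(X)\lesssim w(X)\lesssim1$.

Finally, (b)⇒(c) is immediate, (c)⇒(a) was proved in Section 5, and (d)⇒(a) is [HL, Theorem 1.4]. This completes the proof. ∎
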